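\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\baire}{{}^{\kappa}\kappa}
\newcommand{\Seq}{{}^{<\kappa}\kappa}
\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cub}{\mathrm{CUB}}
\newcommand{\KK}{\mathbb{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}

\title{On the uniformization of $\Pi^1_1$ relations in ${}^{\kappa}\kappa$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa=\kappa^{<\kappa}$ be uncountable and let $2^\kappa=\kappa^+$. We
force the following statements without changing cofinalities. This settles the
consistency problems raised by two questions in \cite{Hoff26}.
\begin{description}
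\item[Theorem \ref{thm-unif}] Every $\Pi^1_1$ relation on $\baire$ is
uniformized by a $\Pi^1_1$ function.
\item[Theorem \ref{thm-norm}] Every $\Pi^1_1$ subset of $\baire$ has a
$\Pi^1_1$ norm.
\item[Theorem \ref{thm-red}] The $\Pi^1_1$ sets have the reduction property
and the $\Sigma^1_1$ sets have the separation property.
\end{description}
\end{abstract}

\section{Introduction}

Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. The
topology of the generalized Baire space $\baire$ is generated by the sets
$$
\{x\in\baire: t\mbox{ is an initial segment of }x\},\qquad t\in\Seq .
$$
A set is $\Sigma^1_1$ if it is the projection of a closed set, $\Pi^1_1$ if its
complement is $\Sigma^1_1$, and $\Delta^1_1$ if it is both. Parameters are
always allowed. For the basic theory of these classes see \cite{MeVa93} and
\cite{FHK14}. Our subject is whether they can have the structural properties
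that they have in the classical Baire space.

The theorem of Novikov and Kond\^o says that every $\Pi^1_1$ relation on
${}^\omega\omega$ is \emph{uniformized} by a $\Pi^1_1$ function, that is, it
contains a function with the same domain whose graph is $\Pi^1_1$. Reduction for
$\Pi^1_1$ and separation for $\Sigma^1_1$ follow from it, see \cite{Kech95}. For
uncountable $\kappa$ none of these three statements is provable. In $L$ one
uniformizes $\Sigma^1_1$ relations by taking least witnesses, and so the
classical pattern is reversed. Hoffelner \cite{Hoff26} recently forced
$\Sigma^1_1$ separation for $\kappa=\omega_1$. He asked whether his coding can
be strengthened to give reduction, and whether it can be lifted to
$\kappa>\omega_1$ (Questions 1 and 3 there). As far as we know, there was no
model of $\Pi^1_1$ reduction for any uncountable $\kappa=\kappa^{<\kappa}$.
Using a different coding, we obtain the full Novikov--Kond\^o theorem at any
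prescribed regular uncountable cardinal of a model of GCH.

The coding is set up in Section \ref{marks}. Its analysis resembles the argument by which
Halko and Shelah \cite[Section 4]{HaSh01} showed that the club filter $\cub$
lacks the property of Baire: while a continuous chain is being built to meet
dense sets, the value at each closure point can still be chosen at will. One
choice shows that our forcing adds no short sequences. The other shows that a
certain $\Sigma^1_1$ set, the set of \emph{marked} points, contains only what we
put into it. Forcings of this kind go back to the construction of a canary tree
in \cite{MeSh93} and \cite{HyRa01}.

To uniformize a $\Pi^1_1$ relation we want to mark all but one of the pairs in
each of its sections. But marking changes the relation. In Section
\ref{protect} we deal with this by a transfinite recursion which forbids more
and more marks. The idea of coding away the unwanted pairs, and of shrinking the
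class of allowed iterations until it stabilizes, is Hoffelner's, from his work
on $\Pi^1_3$ sets of reals \cite{Hoff21,Hoff23}. What is new here is the
treatment of sections which can keep gaining members. In such a section we
choose a point at the moment it appears, and then resume the recursion. Lemma
\ref{lem-harmless} shows that this never forbids a mark that has already been
made.

Section \ref{unif} contains the uniformization theorem. In Section \ref{norms}
we find norms in the same model and derive reduction and separation.

We follow \cite{Jech03} for forcing, so stronger conditions are smaller. A
\emph{point} is an element of $\baire$, and $\bar0$, $\bar1$ are the constant
points with values $0$, $1$. A sequence $t$ has length $\ell(t)$, and it is
\emph{short} if $\ell(t)<\kappa$. By means of a fixed injection
$\kappa\times\kappa\to\kappa\setminus\{0\}$, applied coordinatewise, we regard a
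pair $(x,y)$ of sequences of equal length as one sequence of that length. Thus a
pair of points is a point, and $\bar0$ is not a pair.

\section{Marked points}\label{marks}

\begin{hyp}\label{hyp}
In the ground model $V$, $\kappa=\kappa^{<\kappa}>\omega$ and
$2^\kappa=\kappa^+$. The forcing $\KK$ consists of the short sequences $k$ with
$k(\delta)\in{}^\delta\kappa\cup\{*\}$ for all $\delta<\ell(k)$, ordered by end
extension. We fix a $\KK$-generic sequence
$K=\langle K_\delta:\delta<\kappa\rangle$.
\end{hyp}

\begin{defn}
A point $a$ is \emph{marked} if there are a point $u$ and a club
$C\subseteq\kappa$ such that
$$
(\forall\delta\in C)\quad K_\delta\neq(a\rest\delta,u\rest\delta).
$$
Let $M(a)$ be the set of all $\langle u,c\rangle$ such that $c$ is a closed
bounded subset of $\kappa$, $u\in{}^{\sup c}\kappa$, and
$K_\delta\neq(a\rest\delta,u\rest\delta)$ for all $\delta\in c$. It is ordered
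by end extension in both coordinates.
\end{defn}

Replacing $C$ by its increasing enumeration, one sees that the set of marked
points is $\Sigma^1_1$. A marked point stays marked in larger models.

\begin{defn}
Work in a generic extension of $V[K]$ with no new short sequences of ordinals. A
\emph{marking forcing} of length $\lambda\leq\kappa^+$ is a poset $Q=Q_\lambda$
built by the following recursion. For $\xi<\lambda$ we are given a $Q_\xi$-name
$\dot a_\xi$ for a point and a $Q_\xi$-name $\dot r_\xi$ for an element of
$M(\dot a_\xi)$. For $\zeta\leq\lambda$, $Q_\zeta$ consists of the functions $p$
with $\dom p\in[\zeta]^{<\kappa}$ such that for every $\xi\in\dom p$,
$$
p\rest\xi\in Q_\xi\quad\mbox{and}\quad
p\rest\xi\Vdash\mbox{``$p(\xi)\in M(\dot a_\xi)$ and $p(\xi)\leq\dot r_\xi$''}.
$$
Here $p(\xi)$ is an actual pair $\langle u,c\rangle$, not a name. We put
$p'\leq p$ if $\dom p'\supseteq\dom p$ and $p'(\xi)$ end extends $p(\xi)$ for
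all $\xi\in\dom p$.
\end{defn}

If $p\in Q$ and $p'\leq p\rest\xi$ in $Q_\xi$, then
$p'\cup p\rest[\xi,\lambda)\in Q$. Hence a $Q$-generic filter $G$ induces a
$Q_\xi$-generic filter $G\rest\xi$. We write $a_\xi$ for the value of
$\dot a_\xi$. If $\lambda<\kappa^+$ then $|Q|\leq\kappa$.

\begin{lemma}\label{lem-code}
Let $\dot Q$ be a $\KK$-name for a marking forcing of length
$\lambda\leq\kappa^+$.
\begin{enumerate}
\item[(a)] $\KK*\dot Q$ has a dense ${<}\kappa$-closed subset and satisfies the
$\kappa^+$-chain condition.
\item[(b)] In the extension by $\KK*\dot Q$, the marked points are exactly the
$a_\xi$, $\xi<\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $\KK$ is ${<}\kappa$-closed, the conditions $(k,p)$ with $p\in V$ are
dense. Write $p(\xi)=\langle u_\xi,c_\xi\rangle$. Call $(k,p)$ \emph{flat of
height} $\delta$ if $\ell(k)=\delta+1$, $k(\delta)=*$, and $\max c_\xi=\delta$
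for all $\xi\in\dom p$. Each $(k,p)$ has flat extensions of every large enough
height $\delta$. Indeed, prolong $k$ so that $k(\delta)=*$, prolong each $u_\xi$
to length $\delta$, and add $\delta$ to each $c_\xi$.

Consider a short descending sequence of flat conditions. If the heights are
eventually constant, the coordinatewise union is a flat lower bound. Otherwise
let $\delta$ be the supremum of the heights, and let $k$, $u_\xi$, $c_\xi$ be
the coordinatewise unions. Put $p(\xi)=\langle u_\xi,c_\xi\cup\{\delta\}\rangle$
for all $\xi$ in the union of the domains. The value $K_\delta$ has not been
fixed yet. Let $t\in{}^\delta\kappa\cup\{*\}$. By induction on $\xi$, the pair
$(k^\frown\langle t\rangle,p\rest\xi)$ is a condition below the restrictions of
the given ones, in either of the following cases:
\begin{enumerate}
\item $t=*$;
\item $t=(a,u)$, and for each $\xi\in\dom p$ one of the given conditions forces
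$\dot a_\xi\rest\delta\neq a$.
\end{enumerate}
For the only thing to check at a coordinate $\xi$ is that
$t\neq(\dot a_\xi\rest\delta,u_\xi)$ is forced. In case (2), a condition which
forces $\dot a_\xi\rest\delta\neq a$ does so already by its part below $\xi$,
since $\dot a_\xi$ is a $Q_\xi$-name.

Case (1) shows that the flat conditions are ${<}\kappa$-closed. If $p$ and $p'$
agree on their common domain, then conditions $(k,p)$ and $(k,p')$ have the
common extension $(k,p\cup p')$. So the $\Delta$-system lemma gives the chain
condition.

(b) Any $\xi$ can be put into the domain of a condition after deciding
$\dot r_\xi$, and heights can be made arbitrarily large. So the generic object
at coordinate $\xi$ shows that $a_\xi$ is marked.

Suppose that a flat condition $f_0$ forces that $\dot a$ differs from every
$\dot a_\xi$, and that $\dot u$ and $\dot C$ witness that $\dot a$ is marked.
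Using (a), choose flat conditions $f_0\geq f_1\geq\cdots$ of increasing heights
$\delta_n$ such that $f_{n+1}$
\begin{itemize}
\item decides $\dot a\rest\delta_n$ and $\dot u\rest\delta_n$,
\item forces that $\dot C$ meets the interval $(\delta_n,\delta_{n+1})$, and
\item forces $\dot a\rest\delta_{n+1}\neq\dot a_\xi\rest\delta_{n+1}$ for every
coordinate $\xi$ in the domain of $f_n$.
\end{itemize}
Let $\delta=\sup_n\delta_n$, and let $a,u\in{}^\delta\kappa$ be the unions of
the decided values. Case (2) applies with $t=(a,u)$. The resulting condition
forces both $\delta\in\dot C$ and
$K_\delta=(\dot a\rest\delta,\dot u\rest\delta)$, a contradiction.
\end{proof}

\begin{remark}\label{rem-iter}
All the models $V[K][G]$ of Lemma \ref{lem-code} have the same short sequences
of ordinals as $V$. Induction on the length therefore gives the following facts.
\begin{enumerate}
\item A marking forcing of one such model is a marking forcing, with the same
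conditions and the same names, in any larger such model.
\item If $\xi\leq\lambda$, then $p\mapsto(p\rest\xi,p\rest[\xi,\lambda))$ embeds
$Q_\lambda$ densely into $Q_\xi$ followed by the marking forcing given by the
remaining names. Conversely, a marking forcing followed by a marking forcing of
a given length is equivalent to their concatenation.
\item The part of a marking forcing below a condition $q$ is dense in a marking
forcing. Just replace $\dot r_\xi$ by $q(\xi)$ for $\xi\in\dom q$.
\end{enumerate}
\end{remark}

We shall have to make choices which do not change from one model to the next. So
we make a choice function part of the structure.

\begin{defn}
A \emph{world} is a model $W=V[K][G]$, where $G$ is generic for a marking
forcing of length less than $\kappa^+$, together with a choice function
$e^W\in W$ for the nonempty sets of points that belong to $W$.

A world $W'$ \emph{extends} $W$ if $e^W\subseteq e^{W'}$ and $W'=W[G]$, where
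$G$ is generic for a marking forcing $Q\in W$ of some length $\lambda<\kappa^+$,
and for every $\xi\leq\lambda$ the restriction of $e^{W'}$ to $W[G\rest\xi]$
belongs to $W[G\rest\xi]$. A \emph{recipe} over $W$ is a marking forcing $Q$
together with a name for a choice function, such that $Q$ forces these
requirements.
\end{defn}

In this situation each $W[G\rest\xi]$, with the restricted choice function, is a
world which extends $W$ and is extended by $W'$. By Remark \ref{rem-iter},
extension is reflexive and transitive, and whatever holds in some extension of
$W$ is forced by some recipe over $W$. By Lemma \ref{lem-code}(b), the points
marked in $W[G]$ are those marked in $W$ and the $a_\xi$, $\xi<\lambda$.

\begin{lemma}\label{lem-amalg}
Let $W'$ extend $W$, and let $W[G]$ be the world given by a recipe over $W$,
where $G$ is generic over $W'$. Then $W'\cap W[G]=W$, and $W'[G]$ can be made
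into a world which extends both $W'$ and $W[G]$. Every point marked in $W'[G]$
is marked in $W'$ or in $W[G]$.
\end{lemma}

\begin{proof}
Write $W'=W[G']$, and let $Q'$ and $Q$, of lengths $\lambda'$ and $\lambda$, be
the two marking forcings. Then $G'\times G$ is generic over $W$. By Remark
\ref{rem-iter}(1), $W'[G]$ is obtained from either of $W'$ and $W[G]$ by a
marking forcing. This gives the statement about marks.

Put $W_{\eta,\xi}=W[G'\rest\eta][G\rest\xi]$. The remaining parts of $G'$ and
$G$ are mutually generic over this model, so
$$
W_{\eta,\lambda}\cap W_{\lambda',\xi}=W_{\eta,\xi}.
$$
In particular $W'\cap W[G]=W$. Moreover, for each nonempty set of points
$Y\in W'[G]$ there is a coordinatewise least $(\eta,\xi)$ with
$Y\in W_{\eta,\xi}$. If $\xi=0$ let $e(Y)=e^{W'}(Y)$, and if $\eta=0$ let
$e(Y)=e^{W[G]}(Y)$. These agree when $\eta=\xi=0$. Otherwise let $e(Y)$ be the
member of $Y$ with the least $Q'_\eta\times Q_\xi$-name, in a well-ordering
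fixed in $W$.

The restriction of $e$ to $W_{\lambda',\xi}$ can be defined in that model from
$e^{W'}$ and the restriction of $e^{W[G]}$ to $W_{0,\xi}$. The same holds, with
the roles exchanged, for $W_{\eta,\lambda}$. So $e$ is as required.
\end{proof}

\section{Protected pairs}\label{protect}

Fix in $V$ an enumeration $\langle t_i:i<\kappa\rangle$ of $\Seq$, and define
$$
R(x,y)\iff(\forall w\in\baire)(\exists i<\kappa)
\bigl(x(i)\neq0\mbox{ and }t_i\subseteq(y,w)\bigr).
$$
This relation is $\Pi^1_1$. If it fails of $(x,y)$ in a world, then it fails in
all larger models. It is universal in the following sense: for every $\Pi^1_1$
relation $A$ there is a continuous $f$ such that
\begin{equation}\label{universal}
A(z,y)\iff R(f(z),y).
\end{equation}
To see this, take a set $O$ such that $A(z,y)$ holds iff for every $w$ there is
$\zeta<\kappa$ with
$\langle z\rest\zeta,(y,w)\rest\zeta\rangle\in O$. Let $f(z)(i)=1$ if
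$\langle z\rest\ell(t_i),t_i\rangle\in O$, and $f(z)(i)=0$ otherwise.

Let $\chi=(2^{2^\kappa})^+$ and $\theta=|H(\chi)|^+$. These cardinals are the
same in $V$ and in all worlds. Put
$$
\beta_\nu=\theta\cdot(\nu+1)\qquad(\nu<\kappa^+).
$$
The ordinals $\beta_\nu$ are \emph{special}, and all others are \emph{ordinary}.
A \emph{list} is a sequence $d=\langle d_\nu:\nu<\gamma\rangle$, with
$\gamma<\kappa^+$, in which each $d_\nu$ is empty or consists of one pair of
points. In this section $d$ is a fixed list of length $\gamma$.

\begin{defn}\label{def-P}
By recursion on $\beta\leq\beta_\gamma$ we define a set $P^W_\beta$ of
\emph{protected} pairs, simultaneously for all worlds $W$ containing $d$. Once
$P_\beta$ is defined we use the following terms, for points $x,y\in W$.
\begin{enumerate}
\item $W$ is \emph{$\beta$-legal} if no member of $P^W_\beta$ is marked in $W$.
\item $y$ is \emph{$\beta$-safe for $x$} in $W$ if $R(x,y)$ holds in every
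$\beta$-legal extension of $W$. The set of these $y$ is $Y^W_\beta(x)$.
\item $x$ is \emph{$\beta$-rich} in $W$ if $W$ has a $\beta$-legal extension
$W'$ such that $Y^{W'}_\beta(x)\not\subseteq W$.
\end{enumerate}
Let $P^W_0=\varnothing$, and take unions at limits. If $\beta=\beta_\nu$ with
$\nu<\gamma$, let $P^W_{\beta+1}=P^W_\beta\cup d_\nu$. If $\beta$ is ordinary,
obtain $P^W_{\beta+1}$ from $P^W_\beta$ by adding the pair
$$
\bigl(x,\ e^W(Y^W_\beta(x))\bigr)
$$
for each $x\notin\dom P^W_\beta$ which is not $\beta$-rich in $W$ and has
$Y^W_\beta(x)\neq\varnothing$.
\end{defn}

\begin{remark}
Quantifiers over extensions abbreviate statements about what recipes force.
Formally, the recursion produces formulas $\varphi_\beta$ of $L_{\infty\omega}$
which define $P^W_\beta$ in $H(\chi)^W$ from $K$, $e^W$ and $d$. This is
possible because recipes can be taken in $H(\chi)$, and the statement that a
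poset in $H(\chi)$ forces a given formula of $L_{\infty\omega}$ over $H(\chi)$
is expressed by another such formula. In particular $P^W_\beta\in W$, and it
does not depend on how $W$ is presented as a generic extension.
\end{remark}

For $\beta\leq\beta_\nu$ the definition uses only $d\rest\nu$, so it makes sense
in every world containing $d\rest\nu$. We say that $W$ is
\emph{$({<}\beta)$-legal} if it is $\alpha$-legal for all $\alpha<\beta$. The
sets $P_\beta$ increase with $\beta$. Hence a $\beta$-legal world is
$({<}\beta)$-legal, and a $\beta$-safe point is safe at all later levels. By
transitivity, a point which is $\beta$-safe for $x$ in $W$ remains so in every
extension of $W$.

\begin{lemma}\label{lem-abs}
Let $W'$ extend $W$, let $d\in W$, and let $\beta\leq\beta_\gamma$.
\begin{enumerate}
\item[(a)] If $W'$ is $({<}\beta)$-legal, then
$P^W_\beta=\{(x,y)\in P^{W'}_\beta:x\in W\}$.
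\item[(b)] If $W'$ is $\beta$-legal, then so is $W$. Moreover, for $x\in W$ we
then have $Y^W_\beta(x)=Y^{W'}_\beta(x)\cap W$, and $x$ is $\beta$-rich in $W$
iff it is $\beta$-rich in $W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\beta$, for all $W$ and $W'$ at once.

(a) This is clear at $0$, at limits, and at successors of special ordinals. Let
$\beta=\alpha+1$ with $\alpha$ ordinary, and let $x\in W$. By the induction
hypothesis the two worlds agree on whether $x\in\dom P_\alpha$ and on whether
$x$ is $\alpha$-rich. If $x$ is not $\alpha$-rich, then
$Y^{W'}_\alpha(x)\subseteq W$, because $W'$ is an $\alpha$-legal extension of
$W$. So $Y^{W'}_\alpha(x)=Y^W_\alpha(x)$. Since $e^W\subseteq e^{W'}$, both
worlds add the same pair for $x$, or both add none.

(b) $W$ is $\beta$-legal by (a). Take any recipe over $W$ which forces that the
extension is $\beta$-legal, and let $G$ be generic for it over $W'$. We claim
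that the world $W'[G]$ of Lemma \ref{lem-amalg} is $\beta$-legal. If not, let
$\alpha\leq\beta$ be least such that some $a\in P^{W'[G]}_\alpha$ is marked in
$W'[G]$. Then $a$ is marked in one of $W'$ and $W[G]$. By (a) it belongs to the
set $P_\alpha$ of that world. This is impossible, since both are $\beta$-legal.

We know that $Y^W_\beta(x)\subseteq Y^{W'}_\beta(x)$. If $y\in W$ is not
$\beta$-safe for $x$ in $W$, choose the recipe so that $R(x,y)$ fails in $W[G]$.
Then it fails in $W'[G]$, and so $y$ is not $\beta$-safe for $x$ in $W'$.

If $x$ is $\beta$-rich in $W'$, the same extension shows that it is $\beta$-rich
in $W$. If $x$ is $\beta$-rich in $W$, choose the recipe so that some
$y\in W[G]\setminus W$ is $\beta$-safe for $x$ in $W[G]$. Then $y$ is
$\beta$-safe for $x$ in $W'[G]$, and $y\notin W'$. So $x$ is $\beta$-rich in
$W'$.
\end{proof}

The next two lemmas deal with the points which are not rich and with those which
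are.

\begin{lemma}\label{lem-stable}
Let $W$ be a world containing $d\rest\nu$, where $\nu\leq\gamma$. If $x\in W$ is
not $\beta_\nu$-rich and $Y^W_{\beta_\nu}(x)\neq\varnothing$, then
$x\in\dom P^W_{\beta_\nu}$.
\end{lemma}

\begin{proof}
In $W$, let $Z_\beta$ be the set of all $\langle\rho,\dot a\rangle\in H(\chi)$
such that $\rho$ is a recipe forcing $\dot a\in P_\beta$. These sets increase
with $\beta$. The ordinals strictly between $\theta\cdot\nu$ and $\beta_\nu$ are
ordinary, and there are more than $|H(\chi)|$ of them. So $Z_\beta=Z_{\beta+1}$
for one such $\beta$. This means that $P_\beta=P_{\beta+1}$ in every extension
of $W$.

By induction on $\alpha\in[\beta,\beta_\nu]$, in every extension of $W$ the set
$P_\alpha$ and the notions (1)--(3) of Definition \ref{def-P} are now the same
at level $\alpha$ as at level $\beta$. Hence $x$ is not $\beta$-rich and
$Y^W_\beta(x)\neq\varnothing$, and so $x\in\dom P^W_{\beta+1}$.
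\end{proof}

\begin{lemma}\label{lem-fresh}
If $x$ is $\beta$-rich in $W$, there is a recipe over $W$, of some length
$\lambda>0$, which forces the following. The world $W[G]$ is $\beta$-legal, and
there is $y\in Y^{W[G]}_\beta(x)$ such that $y\notin W[G\rest\xi]$ for all
$\xi<\lambda$.
\end{lemma}

\begin{proof}
Take a $\beta$-legal extension $W[H]$ in which some $y\notin W$ is $\beta$-safe
for $x$. Let $\lambda$ be least with $y\in W[H\rest\lambda]$. By Lemma
\ref{lem-abs}(b), $W[H\rest\lambda]$ is $\beta$-legal and $y$ is $\beta$-safe
for $x$ there. Restrict $Q_\lambda$ to a condition which forces all this.
\end{proof}

Adding a pair to the list may cause many further pairs to be protected later in
the recursion. We now show that none of them lies in a world which does not
contain the added pair.

\begin{defn}
Let $W$ be a world containing $d$. A point $a$ is \emph{harmless} in $W$ if
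there are $\nu\leq\gamma$ and a world $U$ such that
\begin{enumerate}
\item $W$ extends $U$, and $a$ and $d\rest\nu$ belong to $U$,
\item $a\notin P^U_{\beta_\nu}$, and
\item $d_\mu\cap U=\varnothing$ whenever $\nu\leq\mu<\gamma$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem-harmless}
Let $W$ be a world containing $d$, and let $\beta\leq\beta_\gamma$. If $W$ is
$({<}\beta)$-legal, then no point harmless in $W$ belongs to $P^W_\beta$.
Consequently, if every point marked in $W$ is harmless in $W$, then $W$ is
$\beta_\gamma$-legal.
\end{lemma}

\begin{proof}
The second statement follows from the first by considering the least level at
which $W$ is not legal. We prove the first by induction on $\beta$, for all $W$
at once. Let $\nu$ and $U$ witness that $a$ is harmless.

If $\beta\leq\beta_\nu$, then $a\in P^W_\beta$ would give
$a\in P^U_\beta\subseteq P^U_{\beta_\nu}$, by Lemma \ref{lem-abs}(a) for the
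list $d\rest\nu$. Limit levels are immediate. So let $\beta=\alpha+1$ with
$\alpha\geq\beta_\nu$. Then $W$ is $\alpha$-legal and $a\notin P^W_\alpha$. If
$\alpha=\beta_\mu$, then $\nu\leq\mu<\gamma$, so $a\notin d_\mu$ and we are
done.

Suppose that $\alpha$ is ordinary and that $a=(x,y)$ enters $P^W_{\alpha+1}$.
Then, in $W$,
\begin{equation}\label{enters}
x\notin\dom P_\alpha,\qquad x\mbox{ is not $\alpha$-rich},\qquad
y\mbox{ is $\alpha$-safe for }x.
\end{equation}
Take any recipe over $U$ which forces that the extension is $\beta_\nu$-legal,
and let $G$ be generic for it over $W$. We claim that the world $W[G]$ of Lemma
\ref{lem-amalg} is $\alpha$-legal. If not, let $\alpha'\leq\alpha$ be least such
that some $b\in P^{W[G]}_{\alpha'}$ is marked in $W[G]$. There are two cases.

\medskip\noindent
{\bf Case 1:} $b$ is marked in $W$. Then $b\in P^W_{\alpha'}$ by Lemma
\ref{lem-abs}(a). But $W$ is $\alpha$-legal.

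\medskip\noindent
{\bf Case 2:} $b$ is marked in $U[G]$. Then $b\notin P^{U[G]}_{\beta_\nu}$.
Also $U[G]\cap W=U$, so $d_\mu\cap U[G]=\varnothing$ for $\nu\leq\mu<\gamma$.
Thus $\nu$ and $U[G]$ witness that $b$ is harmless in $W[G]$. This contradicts
the induction hypothesis at $\alpha'$.

\medskip
The claim is proved. By (\ref{enters}), $R(x,y)$ holds in $W[G]$, and hence in
$U[G]$. Furthermore, any point which is $\beta_\nu$-safe for $x$ in $U[G]$ is
$\alpha$-safe for $x$ in $W[G]$. By (\ref{enters}) it lies in $W$, and hence in
$U$. As the recipe was arbitrary, $y$ is $\beta_\nu$-safe for $x$ in $U$, and
$x$ is not $\beta_\nu$-rich in $U$. Lemmas \ref{lem-stable} and
\ref{lem-abs}(a) now give
$$
x\in\dom P^U_{\beta_\nu}\subseteq\dom P^W_{\beta_\nu}\subseteq\dom P^W_\alpha ,
$$
contrary to (\ref{enters}).
\end{proof}

\section{The uniformization theorem}\label{unif}

\begin{theorem}\label{thm-unif}
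Assume $\kappa=\kappa^{<\kappa}>\omega$ and $2^\kappa=\kappa^+$. There is a
${<}\kappa$-closed $\kappa^+$-c.c.\ forcing of size $\kappa^+$ which forces that
every $\Pi^1_1$ relation on $\baire$ is uniformized by a $\Pi^1_1$ function.
\end{theorem}

If a $\Pi^1_1$ function $F$ uniformizes $R$, and $A$ and $f$ are as in
(\ref{universal}), then the $\Pi^1_1$ set $\{(z,y):(f(z),y)\in F\}$ uniformizes
$A$. So by Lemma \ref{lem-code}(a) it is enough to prove the following lemma,
and to force with the flat conditions of $\KK*\dot Q$.

\begin{lemma}\label{lem-main}
In $V[K]$ there is a marking forcing $Q$ of length $\kappa^+$ which forces that
the $\Pi^1_1$ set
$$
\{(x,y):R(x,y)\mbox{ and $(x,y)$ is not marked}\}
$$
is a function with the same domain as $R$.
\end{lemma}

\begin{proof}
The coordinates of $Q$ will be divided into consecutive nonempty blocks
$[\lambda_\nu,\lambda_{\nu+1})$, $\nu<\kappa^+$, whose endpoints depend on the
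generic filter $G$. We have $\lambda_0=0$, and we take suprema at limits. The
model $W_\nu=V[K][G\rest\lambda_\nu]$ will be made into a world. In it we choose
a recipe, and the $\nu$-th block carries this recipe out. Formally, by recursion
on $\xi$, we let $\dot a_\xi$ and $\dot r_\xi$ name the next entries of the
recipe in progress. By Remark \ref{rem-iter}(2), $W_{\nu+1}$ is then an
extension of $W_\nu$ given by that recipe.

All choices are made with the well-orderings induced by one fixed well-ordering
of $H(\chi)^{V[K]}$. So the construction below $\nu$ belongs to $W_\nu$. We
start with a choice function on $W_0=V[K]$ such that
$e^{W_0}(\{\bar0,\bar1\})=\bar0$. At a limit $\nu$ we extend the union of the
earlier choice functions to a choice function of $W_\nu$. Thus $W_\nu$ extends
each of the worlds $V[K][G\rest\xi]$, $\xi\leq\lambda_\nu$.

Enumerate in advance the $\kappa^+$ possible nice names for points, each one
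$\kappa^+$ times. If the $\nu$-th of them is a $Q_{\lambda_\nu}$-name whose
value is a pair, we say that this pair is \emph{offered} in round $\nu$. By the
chain condition, every point of $V[K][G]$ will belong to some $W_\nu$, and every
pair will be offered in unboundedly many rounds.

Along the way we define the entries $d_\nu$ of a list. We write
$F_\nu=P^{W_\nu}_{\beta_\nu}$, computed from $\langle d_\mu:\mu<\nu\rangle$, and
we maintain that
\begin{equation}\label{invariant}
W_\nu\mbox{ is $\beta_\nu$-legal.}
\end{equation}
Suppose that $(x,y)$ is offered in round $\nu$.

\medskip\noindent
{\bf Case 1:} $x\in\dom F_\nu$ and $(x,y)\notin F_\nu$. Use a recipe of length
one which marks $(x,y)$.

\medskip\noindent
{\bf Case 2:} $x\notin\dom F_\nu$ and $x$ is $\beta_\nu$-rich in $W_\nu$. Use a
recipe from Lemma \ref{lem-fresh} for $\beta=\beta_\nu$. Let $y'\in W_{\nu+1}$
be a point as in that lemma, and put $d_\nu=\{(x,y')\}$.

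\medskip\noindent
{\bf Case 3:} $x\notin\dom F_\nu$, $x$ is not $\beta_\nu$-rich in $W_\nu$, and
$R(x,y)$ holds in $W_\nu$. By Lemma \ref{lem-stable}, $y$ is not
$\beta_\nu$-safe for $x$. Use a recipe for a $\beta_\nu$-legal extension in
which $R(x,y)$ fails.

\medskip
If no case applies, or no pair is offered, use a recipe of length one which
marks $\bar0$. Outside Case 2 put $d_\nu=\varnothing$.

In every case $W_{\nu+1}$ is $\beta_\nu$-legal. In Cases 2 and 3 the recipe was
chosen so. In the others, all points marked in $W_{\nu+1}$ lie in
$W_\nu\setminus F_\nu$, and Lemma \ref{lem-abs}(a) shows that there is no least
level $\leq\beta_\nu$ at which legality fails.

We check (\ref{invariant}) at $\gamma$, assuming that the rounds below $\gamma$
have been carried out. Let $a$ be marked in $W_\gamma$. By Lemma
\ref{lem-code}(b), $a=a_\xi$ for some $\nu<\gamma$ and
$\xi\in[\lambda_\nu,\lambda_{\nu+1})$. Let $U$ be the world $V[K][G\rest\xi]$.
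It contains $a$ and $\langle d_\mu:\mu<\nu\rangle$. Since $W_{\nu+1}$ is
$\beta_\nu$-legal and $a$ is marked there, Lemma \ref{lem-abs}(a) gives
$a\notin P^U_{\beta_\nu}$. We have $d_\nu\cap U=\varnothing$ by Lemma
\ref{lem-fresh}. For $\nu<\mu<\gamma$ we even have
$d_\mu\cap W_\mu=\varnothing$. So $a$ is harmless in $W_\gamma$. By Lemma
\ref{lem-harmless}, $W_\gamma$ is $\beta_\gamma$-legal. This completes the
construction.

By (\ref{invariant}) and Lemma \ref{lem-abs}(a), the sets $F_\gamma$ increase
with $\gamma$. Each $F_\gamma$ is a function. Indeed, an ordinary step of
Definition \ref{def-P} adds at most one pair for each $x$, and only if $x$ is
not yet in the domain. The special step $\beta_\nu$ adds at most the pair
$(x,y')$ of Case 2. There $x\in W_\nu\setminus\dom F_\nu$, and so
$x\notin\dom P^{W_\gamma}_{\beta_\nu}$ by Lemma \ref{lem-abs}(a). Hence
$$
F=\bigcup_{\gamma<\kappa^+}F_\gamma
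$$
is a function. We show that, in $V[K][G]$, it is the set in the statement and
has the same domain as $R$.

Let $(x,y)\in F_\gamma$. By (\ref{invariant}), this pair is not marked in any
$W_\mu$ with $\mu\geq\gamma$. Whether it was added at an ordinary or at a
special step, $y$ is $\beta_\gamma$-safe for $x$ in $W_\gamma$. Each of these
$W_\mu$ is a $\beta_\gamma$-legal extension of $W_\gamma$, so $R(x,y)$ holds in
all of them. Witnesses to a mark, or to the failure of $R(x,y)$, would appear in
some $W_\mu$. So in $V[K][G]$ the pair is unmarked and satisfies $R$.

Conversely, suppose that $R(x,y)$ holds in $V[K][G]$. Consider a round $\nu$ in
which $(x,y)$ is offered. Then $R(x,y)$ holds in $W_\nu$ and in $W_{\nu+1}$, so
Case 3 did not occur. Therefore $x\in\dom F_\nu$ or Case 2 occurred, and either
way $x\in\dom F_{\nu+1}$. If $(x,y)\notin F$, then Case 1 marks this pair the
next time it is offered.
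\end{proof}

\section{Norms, reduction and separation}\label{norms}

In this section we work in the model $V[K][G]$ of Lemma \ref{lem-main} and keep
the notation of its proof. A \emph{$\Pi^1_1$ norm} on a set $A$ is a map
$\varphi$ from $A$ to the ordinals such that both of the following relations are
$\Pi^1_1$:
\begin{align*}
z\leq^*z'&\iff z\in A\mbox{ and }
 \bigl(z'\notin A\mbox{ or }\varphi(z)\leq\varphi(z')\bigr),\\
z<^*z'&\iff z\in A\mbox{ and }
 \bigl(z'\notin A\mbox{ or }\varphi(z)<\varphi(z')\bigr).
\end{align*}
The levels of Definition \ref{def-P} provide such norms.

\begin{theorem}\label{thm-norm}
In $V[K][G]$ every $\Pi^1_1$ subset of $\baire$ has a $\Pi^1_1$ norm.
\end{theorem}

\begin{proof}
Fix a $\Pi^1_1$ definition of a set $A$. By (\ref{universal}) there is a
continuous $g$ such that
$$
R(g(z,z'),y)\iff(y=\bar0\mbox{ and }z\in A)\mbox{ or }
(y=\bar1\mbox{ and }z'\in A).
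$$
The construction of $g$ from the definition of $A$ is absolute. So this
equivalence holds in every world that contains the parameter of the definition,
with $A$ interpreted in that world. We consider only such worlds.

In a $\beta$-legal world the only points that can be $\beta$-safe for $g(z,z')$
are $\bar0$ and $\bar1$. Thus $g(z,z')$ is never rich, and it can enter $\dom F$
only at an ordinary step.

Say that $z$ is \emph{secured at} $\beta$ if $z\in A$ holds in every
$\beta$-legal extension of $W_\gamma$, where $\gamma$ is so large that
$z\in W_\gamma$ and $\beta\leq\beta_\gamma$. This says that $\bar0$ is
$\beta$-safe for $g(z,z)$ in $W_\gamma$, so by Lemma \ref{lem-abs}(b) it does
not depend on $\gamma$. If $z$ is secured at some level, then $z\in A$, by
(\ref{invariant}). If $z\in A$, then $g(z,z)\in\dom F$, so $z$ is secured at
some ordinary level. Let $\varphi(z)$ be the least such level.

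The value $F(g(z,z'))$ is chosen at the first ordinary level at which $z$ or
$z'$ is secured. Since $e^{W_0}(\{\bar0,\bar1\})=\bar0$, this value is $\bar0$
if $z$ is secured at that level, and $\bar1$ otherwise. Hence
$$
z\leq^*z'\iff(g(z,z'),\bar0)\in F,\qquad
z<^*z'\iff(g(z',z),\bar1)\in F.
$$
As $F$ is $\Pi^1_1$, so are these relations.
\end{proof}

A class has the \emph{reduction property} if any two of its members $A_0$, $A_1$
have disjoint subsets $A_0^*$, $A_1^*$ in the class with the same union. It has
the \emph{separation property} if any two disjoint members are separated by a
set which lies in the class together with its complement. The arguments below
are the classical ones, see \cite[Section 22]{Kech95}.

\begin{theorem}\label{thm-red}
In $V[K][G]$ the class $\Pi^1_1$ has the reduction property and the class
$\Sigma^1_1$ has the separation property. The class $\Pi^1_1$ does not have the
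separation property, and $\Sigma^1_1$ has neither reduction nor uniformization.
\end{theorem}

\begin{proof}
To reduce $A_0$ and $A_1$, uniformize
$(A_0\times\{\bar0\})\cup(A_1\times\{\bar1\})$ and take the preimages of $\bar0$
and $\bar1$. To separate two disjoint $\Sigma^1_1$ sets, reduce their
complements.

The same two steps lead from uniformization for $\Sigma^1_1$, through reduction
for $\Sigma^1_1$, to separation for $\Pi^1_1$. So it remains to refute the last
of these. Let $A_i$ be the set of pairs $z=(x_0,x_1)$ such that $R(x_i,z)$, and
let $A_0^*$, $A_1^*$ reduce $A_0$, $A_1$. Suppose that $D$ is $\Delta^1_1$,
contains $A_0^*$ and is disjoint from $A_1^*$. Choose $x_0$ and $x_1$ so that
for all $z$,
$$
R(x_0,z)\iff z\notin D,\qquad R(x_1,z)\iff z\in D.
$$
Let $z=(x_0,x_1)$. If $z\in D$ then $z\in A_1\setminus A_0\subseteq A_1^*$. If
$z\notin D$ then $z\in A_0\setminus A_1\subseteq A_0^*$. Both contradict the
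choice of $D$.
\end{proof}

Uniformizing a point together with its witness shows, as in the classical case,
that the projections of $\Pi^1_1$ sets also have the uniformization property in
$V[K][G]$. The definition of $F$ uses the generic parameter $K$, and
$2^\kappa=\kappa^+$ holds in our model. We do not know whether the parameter can
be eliminated, or whether $\Pi^1_1$ uniformization is consistent with
$2^\kappa>\kappa^+$.

\end{document}
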